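\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{innercond}{Condition}
\newenvironment{Condition}[1]{\renewcommand\theinnercond{#1}\innercond}{\endinnercond}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\bX}{\mathbb X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
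\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\tr}{tr}

\title{It\^o equations on the $M_1$ Skorokhod space beyond good decompositions: compactness and identification of limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the weak limits of It\^o equations whose drivers are obtained from $M_1$ convergent semimartingales with good decompositions by an adapted, order-preserving delay or smoothing. This class contains the unsmoothed sequences, as well as mollifications, interpolations and moving averages, which typically have no good decompositions. The limiting noise is an arbitrary semimartingale. We prove that the graphs of the solutions converge along subsequences, and that every limit solves a well-posed equation with a drift dominated by the continuous bracket and with jumps given by flows along random monotone chains. The It\^o and Marcus equations are the two extreme cases, and for a common smoothing of all coordinates we give a necessary and sufficient condition for each. This extends the Kurtz--Protter theorem for equations to the $M_1$ topology and joins it with a general Wong--Zakai theorem.
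\end{abstract}

\section{Introduction}

This article concerns the weak limits of solutions to It\^o equations
\begin{equation}\label{eq:sde}
Y^n_t=y_0+\int_0^t f(Y^n_{s-})\dd X^n_s
\end{equation}
whose drivers $X^n$ converge to a semimartingale $Z$ in Skorokhod's $M_1$ topology. The drivers take values in the space $\D_{\R^d}$ of c\`adl\`ag paths on $[0,\infty)$, and $f:\R^{d'}\to\R^{d'\times d}$ is Lipschitz and of class $C^2$. We look for general conditions under which the solutions are weakly relatively compact, and for the equation that their limit points satisfy.

The reason to prefer $M_1$ to $J_1$ is that it allows a jump to be built up gradually, as happens when a noise is mollified, interpolated, delayed or replaced by a moving average. The difficulty is that the solution of \eqref{eq:sde} depends on how each increment is built up, and the limit $Z$ does not record this.

\subsection{Classical approaches to the stability of It\^o equations}

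Following \cite{SW}, a sequence of semimartingales $Z^n$ has \emph{good decompositions} if $Z^n=M^n+A^n$, with local martingales $M^n$ and finite variation processes $A^n$, such that for all $t,c>0$
\begin{equation}\label{eq:GD}\tag{GD}
\lim_{R\to\infty}\limsup_{n}\Pro^n\big(\TV_{[0,t]}(A^n)>R\big)=0,
\qquad
\limsup_n\E^n\big|\Delta M^n_{t\wedge\sigma^n_c}\big|<\infty .
\end{equation}
Here $\sigma^n_c=\inf\{s:|M^n|^*_s\ge c\}$ and $|x|^*_t=\sup_{s\le t}|x_s|$. For convergent sequences this is a form of the UT and UCV conditions of \cite{JMP,KP}. If the $X^n$ satisfy \eqref{eq:GD} and converge in $J_1$, then $Y^n$ converges to the It\^o solution driven by the limit \cite{KP,Slo}.

For integrals, the theory was carried over to $M_1$ by Jakubowski \cite{Jak} and by S{\o}jmark and Wunderlich \cite{SW}, provided that the integrand does not move just before the integrator. Wunderlich \cite{Wun} removed this proviso. Under \eqref{eq:GD}, a sign condition and a summability condition on the jumps, he obtained the $M_1$ relative compactness of $\int H^n_-\dd X^n$, with limit points
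\begin{equation}\label{eq:wun}
\int_0^\bullet H_{s-}\dd X_s+\sum_{s\le\bullet}\xi_s\,\Delta H_s\Delta X_s,\qquad 0\le\xi_s\le1 .
\end{equation}

A second line of work begins with Wong and Zakai \cite{WZ} and treats particular approximations, most of which violate \eqref{eq:GD}. For a fixed semimartingale $Z$, the averages $n\int_{t-1/n}^tZ_s\dd s$ lead to the equation of Marcus \cite{Mar}; see Kurtz, Pardoux and Protter \cite[Thm.~6.5]{KPP} and the refinement \cite{LH}. Piecewise interpolations of a fixed semimartingale are covered by rough path methods, in \cite{CL} for continuous $Z$ and by Chevyrev and Friz \cite{CF} in general. For Brownian $Z$, other schemes produce additional area terms \cite{McS,FGL,FHL}. Theorem 5.10 of \cite{KP} allows certain perturbations of a good sequence, but needs $J_1$ convergence. Finally, \cite{CFKM,CKM} treat drivers that are tight in $p$-variation for some $p<2$, which excludes a Brownian component. In \cite{CKM}, each jump of the limit is decorated with an excursion, an idea going back to \cite[Ch.~15]{Whitt}.

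\subsection{Two gaps in the $M_1$ theory}

First, the results on integrals do not extend to equations. The integrand $f(Y^n)$ moves together with $X^n$, so the proviso of \cite{Jak,SW} generally fails once a jump arrives in several steps. The theorem of \cite{Wun} presupposes $M_1$ convergence of the integrand, and for $f(Y^n)$ this is often false.

Second, \eqref{eq:GD} fails for the very approximations that motivate the $M_1$ topology. If continuous processes of finite variation converge to a Brownian motion, their brackets do not converge to its bracket, as \eqref{eq:GD} would require. For moving averages, the convergence of integrals with general adapted integrands can indeed break down \cite{SW2}. The next example shows what to expect for equations.

\begin{example}\label{ex:intro}
Let $Z^n_t=\sum_{j\le nt}\zeta^n_j$ be random walks converging to a real L\'evy process $Z$, put $\zeta^n_0=0$, and let $X^n_t=(Z^n_t+Z^n_{t-1/n})/2$. For $f(y)=y$ and $y_0=1$,
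\[
Y^n_t=\prod_{j\le nt}\Big(1+\frac{\zeta^n_j+\zeta^n_{j-1}}2\Big).
\]
By Theorem \ref{thm:explicit} below, the limit is $\mathcal E(Z/2)^2$, where $\mathcal E$ is the stochastic exponential. This is neither the It\^o solution $\mathcal E(Z)$ nor the Marcus solution $\exp(Z)$. Each jump acts in two half steps, and the continuous part produces half of the Stratonovich drift. The latter effect has no counterpart in \eqref{eq:wun}.
\end{example}

\subsection{Overview of the main results}

We close both gaps for drivers of the form $X^n_t=\int k^n(t,s)\dd Z^n_s$. Here $Z^n$ satisfies \eqref{eq:GD} and converges coordinatewise in $M_1$, and $k^n(t,s)$ is the fraction of the increment $\dd Z^n_s$ that has been delivered by time $t$. The kernel may be random and may differ between coordinates. It has to be adapted and to deliver increments in order, but needs no smoothness, stationarity or scaling form.

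Theorem \ref{thm:main} gives relative compactness and identifies all limit points. Corollary \ref{cor:int} is the resulting analogue of \eqref{eq:wun}. Theorem \ref{thm:IM} shows that, for a common kernel and strong $M_1$ convergence, the limit is the Marcus solution if and only if $[X^n]\to0$, and the It\^o solution if and only if $[X^n]$ converges to $[Z]$. Theorem \ref{thm:explicit} and Corollary \ref{cor:filter} compute the limit for convolutions and for matrix-valued filters of bounded variation.

The proof writes $X^n$ as an average of time changes of $Z^n$. Two different time changes of a semimartingale need not be semimartingales in a common filtration. We show that they can be \emph{uncrossed}, so that the paraproduct estimate of Friz and Zorin-Kranich \cite{FZK} bounds their iterated integral uniformly. We then show that $M_1$ convergence prevents area from concentrating at an instant, and identify the area produced by small increments. An estimate of Davie \cite{Dav} transfers this information to the equation.

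\section{Limits of It\^o equations in $M_1$}\label{sec:results}

All filtrations satisfy the usual conditions. We write $|\cdot|$ for the $\ell^1$ norm of vectors and matrices, $x_{s,t}=x_t-x_s$, and $A^c$ for the continuous part of a finite variation process $A$. With $f_1,\dots,f_d$ the columns of $f$, we set $g(y)A=\sum_{i,j}A^{ij}\,Df_j(y)f_i(y)$ for $A\in\R^{d\times d}$.

Throughout, $Z^n$ is an $\R^d$-valued semimartingale on $(\Omega^n,\cF^n,(\cF^n_t),\Pro^n)$ with $Z^n_0=0$. We assume that the sequence satisfies \eqref{eq:GD} and that
\[
Z^n\Rightarrow Z\quad\text{on }(\D_\R,M_1)^d .
\]
Then $Z$ is a semimartingale in its own filtration \cite[Prop.~2.5]{SW}. We fix a countable dense set $\bT\subset[0,\infty)$ that contains $0$ and no fixed jump time of $Z$.

\subsection{The general case}

For each $n$ and $1\le i\le d$, let $k^{n,i}(t,s)$, $t\ge0$, $s>0$, be random variables in $[0,1]$.

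\begin{Condition}{K1}\label{K1}
(a) The map $t\mapsto k^{n,i}(t,s)$ is non-decreasing, right-continuous and tends to $1$. (b) The map $s\mapsto k^{n,i}(t,s)$ is non-increasing and left-continuous. (c) $k^{n,i}(t,s)$ is $\cF^n_s$-measurable.
\end{Condition}

\begin{Condition}{K2}\label{K2}
There are constants $\delta_n\to0$ with $k^{n,i}(t,s)=0$ for $s>t+\delta_n$. For $s<t$, $k^{n,i}(t,s)\to1$ in probability.
\end{Condition}

The drivers are
\begin{equation}\label{eq:X}
X^{n,i}_t=\int_0^\infty k^{n,i}(t,s)\dd Z^{n,i}_s .
\end{equation}
The \emph{trivial kernel} $\ind_{\{s\le t\}}$ gives $X^n=Z^n$. The kernel $\rho_n((-\infty,t-s])$ gives the convolution $\rho_n*Z^n$, for any probability measures $\rho_n\Rightarrow\delta_0$ on $[-\delta_n,\infty)$. Sampling and linear interpolation along deterministic grids are also of this form, as are schemes that run the coordinates one after another.

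To give \eqref{eq:sde} its classical meaning, we assume that each $X^n$ is a semimartingale in some filtration, for instance that it has finite variation. No uniformity in $n$ is required. The proof of Theorem \ref{thm:main} uses this assumption only through the fact that $Y^n$ is a c\`adl\`ag limit of Euler schemes.

Two objects describe the limit. The first records the order in which an increment is delivered. With $k^{n,i}(0-,s)=0$, put
\begin{equation}\label{eq:Gamma}
\kappa^{n,ij}_s=\int_{[0,\infty)}k^{n,i}(t-,s)\,k^{n,j}(\dd t,s)\in[0,1],
\qquad
\Gamma^{n,ij}_t=\int_0^t\kappa^{n,ij}_s\dd[Z^{n,i},Z^{n,j}]_s .
\end{equation}
The second is the closed graph of $X^n$. For $x\in\D_{\R^m}$, let $\Gr(x)$ be the closure of $\{(t,x_t):t\ge0\}$ in $[0,\infty)\times(\R^m\cup\{\infty\})$. The closed subsets of this space form a compact metrisable space under the Fell topology. In it, $F_n\to F$ means that every point of $F$ is a limit of points of $F_n$, and that every cluster point of such sequences lies in $F$. We write $F_t=\{c:(t,c)\in F\}$.

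A \emph{chain} from $a$ to $b$ in $\R^d$ is the closure $C$ of the range of a path from $a$ to $b$ that is monotone in each coordinate. We order $C$ by distance from $a$ and denote this order by $\preceq$. A \emph{gap} is a pair of distinct points of $C$ with no point of $C$ between them. For $0\le r\le|b-a|$, let $x_r$ be the last point $c\in C$ with $|c-a|\le r$. Solve the Stieltjes equation $\dd y_r=f(y_{r-})\dd x_r$ with initial value $y$, and set
\[
\Phi_C(y,c)=y_{|c-a|},\qquad
\Psi_C(y)=\Phi_C(y,b)-y-f(y)(b-a),\qquad
\theta(C)=\int(x_{r-}-a)\otimes\dd x_r .
\]
Thus $\Phi_C$ takes an Euler step across each gap and follows the flow of $f$ elsewhere. The choice $C=\{a,b\}$ gives an It\^o jump, and the segment $C=[a,b]$ gives a Marcus jump.

\begin{theorem}\label{thm:main}
Assume Conditions \ref{K1} and \ref{K2}.
\begin{enumerate}[(i)]
\item We have $(Z^n,X^n)\Rightarrow(Z,Z)$ on $(\D_\R,M_1)^{2d}$. Every subsequence has a further subsequence along which
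\begin{equation}\label{eq:sub}
\big(Z^n,X^n,\Gr(X^n),(\Gamma^n_t)_{t\in\bT}\big)\Rightarrow\big(Z,Z,\cK,(\Gamma_t)_{t\in\bT}\big).
\end{equation}
\item For any such limit, almost surely, $\cK_t$ is a chain from $Z_{t-}$ to $Z_t$ for all $t$, and $\Gamma$ extends to a c\`adl\`ag path of finite variation with
\begin{equation}\label{eq:KW}
|\Gamma^{c,ij}_{s,t}|^2\le[Z^i]^c_{s,t}\,[Z^j]^c_{s,t},\qquad s\le t .
\end{equation}
Moreover, $Z$ is a semimartingale in the filtration generated by $(Z_t,\cK_t,\Gamma_t)_{t\ge0}$.
\item For every Lipschitz $f$ of class $C^2$ and every $y_0$, the equation
\begin{equation}\label{eq:limit}
Y_t=y_0+\int_0^tf(Y_{s-})\dd Z_s+\int_0^tg(Y_s)\dd\Gamma^c_s+\sum_{s\le t}\Psi_{\cK_s}(Y_{s-})
\end{equation}
has a unique solution adapted to this filtration. Along any subsequence satisfying \eqref{eq:sub}, and jointly with \eqref{eq:sub},
\begin{equation}\label{eq:graph}
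\Gr(X^n,Y^n)\Rightarrow\widehat\cK:=\big\{\big(t,c,\Phi_{\cK_t}(Y_{t-},c)\big):t\ge0,\ c\in\cK_t\big\}.
\end{equation}
\item Along such a subsequence, the finite-dimensional distributions of $(Z^n,Y^n)$ converge to those of $(Z,Y)$ outside the fixed jump times of $Z$. A coordinate $Y^{n,j}$ converges to $Y^j$ in $M_1$ if and only if, almost surely, $c\mapsto\Phi^j_{\cK_t}(Y_{t-},c)$ is monotone on $\cK_t$ for all $t$.
\end{enumerate}
\end{theorem}

The filtration in (ii) is the usual augmentation of the one generated at time $t$ by $Z$, $\Gamma$ and $\cK$ restricted to times before $t$. The subsequence does not depend on $f$. For the trivial kernel we have $\Gamma=0$, and the theorem is the $M_1$ version of the Kurtz--Protter theorem for equations.

\begin{corollary}\label{cor:int}
Along any subsequence satisfying \eqref{eq:sub}, in the sense of Theorem \ref{thm:main}(iv),
\begin{equation}\label{eq:int}
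\int_0^\bullet X^{n,i}_{s-}\dd X^{n,j}_s\Rightarrow\int_0^\bullet Z^i_{s-}\dd Z^j_s+\Gamma^{c,ij}+\sum_{s\le\bullet}\xi^{ij}_s\,\Delta Z^i_s\Delta Z^j_s ,
\end{equation}
where $\xi^{ij}_s\in[0,1]$ and $\xi^{ij}_s\Delta Z^i_s\Delta Z^j_s=\theta^{ij}(\cK_s)$. The convergence holds in $M_1$ if, almost surely, $Z^i_{s-}Z^i_s\ge0$ whenever $\Delta Z^j_s\ne0$.
\end{corollary}

In contrast to \eqref{eq:wun}, the integrator need not satisfy \eqref{eq:GD}, and the continuous bracket enters the correction. On the other hand, the integrand must itself be of the form \eqref{eq:X}, so the corollary does not contain the theorem of \cite{Wun}, which allows general adapted integrands.

Neither the order of delivery nor adaptedness can be dropped from Condition \ref{K1}.

\begin{example}\label{ex:sharp}
Let $Z^n_t=n^{-1/2}\sum_{j\le nt}\zeta_j$ with independent symmetric signs $\zeta_j$, and let $N=\lfloor n^{3/4}\rfloor$. Put $q_j=(N/n)(2+\sum_{l<j}2^{-l}\zeta_l)$. Deliver the $j$-th step at time $q_j$ if $j\le N$, and without delay if $j>N$. Only Condition \ref{K1}(b) fails. Since $q_j<q_{N+1}$ exactly when $\zeta_j=1$, the value of $X^n$ at time $q_{N+1}\to0$ is of order $n^{1/4}$. So even the drivers are not tight.

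Next, let $Z^n=Z$ be a planar Brownian motion. Deliver its two increments over $((l-1)/n,l/n]$ at the times $l/n$ and $(l+\frac12)/n$, the first coordinate going first exactly when their product is positive. Only Condition \ref{K1}(c) fails. Here $\Gamma^{n,12}=0$, but $\int_0^tX^{n,1}_-\dd X^{n,2}\to\int_0^tZ^1\dd Z^2+t/\pi$ by the law of large numbers, contrary to \eqref{eq:int}.
\end{example}

\subsection{The It\^o and Marcus cases}

The \emph{It\^o solution} is the solution of \eqref{eq:limit} with $\Gamma^c=0$ and $\cK_t=\{Z_{t-},Z_t\}$. The \emph{Marcus solution} corresponds to $\Gamma^c=\frac12[Z]^c$ and $\cK_t=[Z_{t-},Z_t]$. In the next theorem, convergence refers to finite-dimensional distributions on $\bT$, jointly with $Z^n$.

\begin{theorem}\label{thm:IM}
In addition to Conditions \ref{K1} and \ref{K2}, suppose that $Z^n\Rightarrow Z$ on $(\D_{\R^d},M_1)$ and that $k^{n,1}=\dots=k^{n,d}$.
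\begin{enumerate}[(a)]
\item $Y^n$ converges to the Marcus solution for all $f$ and $y_0$ if and only if $[X^n]$ converges to $0$.
\item $Y^n$ converges to the It\^o solution for all $f$ and $y_0$ if and only if $[X^n]$ converges to $[Z]$.
\end{enumerate}
\end{theorem}

In particular, \emph{every} such smoothing that is continuous and of finite variation leads to the Marcus equation, whatever the kernel and however its width compares with the speed at which $Z^n$ converges.

\subsection{Explicit limits in the $J_1$ case}

The \emph{profile} $K^n(s)$ is the closure of $\{0\}\cup\{(k^{n,i}(t,s))_{i\le d}:t\ge0\}$. It is a chain from $0$ to $(1,\dots,1)$, and $\kappa^n_s=\theta(K^n(s))$. We write $\odot$ for the entrywise product.

\begin{theorem}\label{thm:explicit}
Let the kernels be deterministic and satisfy Conditions \ref{K1} and \ref{K2}, and let $Z^n\Rightarrow Z$ on $(\D_{\R^d},J_1)$. Suppose that $K^n(s)$ converges to a chain $K$ in the Hausdorff metric, locally uniformly in $s>0$. Then \eqref{eq:graph} holds along the whole sequence, with
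\[
\cK_t=Z_{t-}+K\odot\Delta Z_t,\qquad\Gamma^c=\theta(K)\odot[Z]^c .
\]
\end{theorem}

For $X^n=\rho_n*Z^n$, the profile at $s>\delta_n$ is the closed range of the distribution function of $\rho_n$, placed on the diagonal. Its convergence can always be arranged along a subsequence. So \emph{the limits of convolutions are indexed by the closed sets $\{0,1\}\subset K\subset[0,1]$}, and
\[
\Gamma^c=\tfrac12\Big(1-\sum_{\text{gaps }(c,c')\text{ of }K}(c'-c)^2\Big)[Z]^c .
\]
Every such $K$ occurs, since it is the closed range of a distribution function that can be rescaled in time. Example \ref{ex:intro} is the case $K=\{0,\frac12,1\}$. Signed and matrix-valued kernels are covered by enlarging the dimension.

\begin{corollary}\label{cor:filter}
Let $Z^n\Rightarrow Z$ on $(\D_{\R^d},J_1)$ and $\eps_n\downarrow0$. Let $h:[0,\infty)\to\R^{d\times d}$ be c\`adl\`ag with finite total variation, and put $h(0-)=0$. Suppose that each $X^n_t=\int_0^th((t-s)/\eps_n)\dd Z^n_s$ is a semimartingale in some filtration. Then $Y^n$ converges in finite-dimensional distributions on $\bT$ to the solution of
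\[
Y_t=y_0+\int_0^tf(Y_{s-})h(\infty)\dd Z_s+\int_0^tg(Y_s)\dd\Gamma^h_s
+\sum_{s\le t}\big(\phi_s(Y_{s-})-Y_{s-}-f(Y_{s-})h(\infty)\Delta Z_s\big).
\]
Here $\Gamma^h_t=\int_{[0,\infty)}h(r-)[Z]^c_t\,h(\dd r)^{\top}$, and $\phi_s(y)$ is the terminal value of $\dd y_r=f(y_{r-})h(\dd r)\Delta Z_s$ with $y_{0-}=y$.
\end{corollary}

The choice $h(r)=\sum_{l\le r}c_l$ gives moving averages with absolutely summable matrix coefficients. The choice $h(r)=I-\exp(-rM)$ gives the small-mass limit of \cite{FGL}, with any semimartingale in place of Brownian motion. Figure \ref{fig} compares the main cases.

\begin{figure}[ht]
\centering\small
\begin{tabular}{llll}
\hline\hline
Driver $X^n$ & $\Gamma^c$ & Chain $\cK_t$ & Reference\\
\hline
$Z^n$, $J_1$ convergent & $0$ & endpoints & \cite{KP,Slo}\\
box average or linear interpolation of $Z$ & $\frac12[Z]^c$ & segment & \cite{KPP,CF}\\
$Z^n$, $M_1$ convergent & $0$ & random & Theorem \ref{thm:main}\\
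continuous smoothing, common kernel & $\frac12[Z]^c$ & segment & Theorem \ref{thm:IM}\\
convolution of $J_1$ convergent $Z^n$ & $\theta(K)[Z]^c$ & copy of $K$ & Theorem \ref{thm:explicit}\\
general kernels & as in \eqref{eq:KW} & random & Theorem \ref{thm:main}\\
\hline
\end{tabular}
\caption{The data of the limit equation \eqref{eq:limit} for various drivers.}\label{fig}
\end{figure}

\section{Proofs}

For $u\in(0,1)$ define
\[
\tau^{n,i}_u(t)=\sup\{s>0:k^{n,i}(t,s)\ge u\},\qquad\sup\emptyset=0 .
\]
By Condition \ref{K1}, $\tau^{n,i}_u(t)\ge s$ if and only if $k^{n,i}(t,s)\ge u$. So $\tau^{n,i}_u(t)$ is a stopping time, non-decreasing and right-continuous in $t$, and at most $t+\delta_n$. The stochastic Fubini theorem gives
\begin{equation}\label{eq:layers}
X^{n,i}_t=\int_0^1Z^{n,i}_{\tau^{n,i}_u(t)}\dd u ,
\end{equation}
and we use this c\`adl\`ag version. Stochastic integrals depending on parameters are taken jointly measurable; see \cite[Ch.~IV]{Pro} for both facts.

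We first reduce Theorem \ref{thm:main} to step paths. Replacing $k^n(t,s)$ by $k^n(\lfloor Nt\rfloor/N,s)$ replaces $X^n$ by its sampled version and $Y^n$ by its Euler scheme. Fix $n$ and let $N\to\infty$. The sampled driver converges to $X^n$ in $J_1$. The Euler scheme converges to $Y^n$ in probability, locally uniformly on the grid \cite[Thm.~3.1]{JP}, so the graph of the pair converges to $\Gr(X^n,Y^n)$. The sampled versions of $\kappa^n$ and $\Gamma^n$ converge by dominated convergence. If $N=N_n\to\infty$ fast enough, all these errors tend to zero in probability as $n\to\infty$, and Conditions \ref{K1} and \ref{K2} persist. \emph{In Sections \ref{sec:pair}--\ref{sec:mainproof} we therefore assume that $k^n(\cdot,s)$ is constant on the cells of the grid $N_n^{-1}\mathbb N_0$.}

For real step paths $U,V$ put
\[
\Pi_{s,t}(U,V)=\sum_{s<r\le t}U_{s,r-}\,\Delta V_r .
\]
For a vector-valued step path $x$, let $\Pi(x)$ be the matrix with entries $\Pi(x^i,x^j)$, and let $\bX^n=\Pi(X^n)$. For a two-parameter function $F$, write $V^qF=\sup(\sum_m|F_{t_{m-1},t_m}|^q)^{1/q}$, the supremum running over partitions. For a path, this is applied to its increments. We fix $p=7/3$.

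\subsection{A pair of time changes}\label{sec:pair}

Let $\alpha(t)$ and $\beta(t)$, $t\ge0$, be non-decreasing families of bounded stopping times, constant on the cells of a common deterministic grid. For $r>0$ put
\[
a(r)=\min\{t:\alpha(t)\ge r\},\qquad b(r)=\min\{t:\beta(t)\ge r\},\qquad P=\{a<b\}.
\]
Since $\{a\le t\}=(0,\alpha(t)]$, the processes $a,b$ and the set $P$ are predictable. For a real semimartingale $S$ with $S_0=0$, let $\|S\|^2$ be the infimum of $\E([M]_\infty+\TV(A)^2)$ over decompositions $S=M+A$.

We use the following estimates. For a c\`adl\`ag martingale $M$ and an adapted step process $U$,
\begin{equation}\label{eq:FZK}
\|V^pM\|_{L^2}\le C\big\||M|^*_\infty\big\|_{L^2},\qquad
\E\,V^{p/2}\Pi(U,M)\le C\|V^pU\|_{L^2}\big\||M|^*_\infty\big\|_{L^2},
\end{equation}
where in the second estimate $M$ is a step process. The first is L\'epingle's inequality. The second is \cite[Thm.~1.1]{FZK} for an integrand of increment form, with $p_1=p$, $r=p/2$ and $q_0=q_1=2$. The condition $1/r<1/p_1+1/2$ there holds because $p>2$.

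\begin{lemma}[Uncrossing]\label{lem:uncross}
There is a universal $C$ such that $U=S\circ\alpha$ and $V=S'\circ\beta$ satisfy, for every deterministic partition $(t_m)$,
\[
\E\,V^{p/2}\Pi(U,V)\le C\|S\|\|S'\|,\qquad
\E\sum_m|\Pi_{t_{m-1},t_m}(U,V)|\le C\|S\|\|S'\| .
\]
\end{lemma}

\begin{proof}
Suppose first that $\alpha\le\beta$, and write $S'=M+A$. Then $U$ is adapted to $(\cF_{\beta(t)})$, and $M\circ\beta$ is a martingale in this filtration. Since $V^pU\le V^pS$, \eqref{eq:FZK} bounds $\Pi(U,M\circ\beta)$. Also $V^1\Pi(U,A\circ\beta)\le2|U|^*_\infty\TV(A)$. This gives the first estimate. If $\alpha\ge\beta$, it follows from
\[
\Pi_{s,t}(U,V)=U_{s,t}V_{s,t}-\Pi_{s,t}(V,U)-\sum_{s<r\le t}\Delta U_r\Delta V_r ,
\]
the Cauchy--Schwarz inequality and $\E\sum|\Delta U_r|^2\le2\|S\|^2$.

In general, $U_t=\int\ind_{\{a\le t\}}\dd S$. On $P$ we have $a=a\wedge b$, and on its complement $a=a\vee b$. Moreover, $\{a\wedge b\le t\}=(0,(\alpha\vee\beta)(t)]$ and $\{a\vee b\le t\}=(0,(\alpha\wedge\beta)(t)]$. Arguing in the same way for $V$, we obtain
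\begin{align*}
U&=(\ind_P\cdot S)\circ(\alpha\vee\beta)+(\ind_{P^c}\cdot S)\circ(\alpha\wedge\beta),\\
V&=(\ind_P\cdot S')\circ(\alpha\wedge\beta)+(\ind_{P^c}\cdot S')\circ(\alpha\vee\beta).
\end{align*}
So $\Pi(U,V)$ is a sum of four terms with ordered time changes. Integrating an indicator does not increase $\|\cdot\|$, and the first estimate follows.

For the second, apply the first to $S_m=\ind_{(\alpha(t_{m-1}),\alpha(t_m)]}\cdot S$ and to the corresponding $S'_m$ defined by $\beta$. Then use $\sum_m\|S_m\|^2\le\|S\|^2$ and the Cauchy--Schwarz inequality.
\end{proof}

We also need an exact formula. Write $S^\sigma$ for the stopped process, let $\alpha(0-)=0$, and define the predictable processes $F_r=S^{\alpha(b(r)-)}_{r-}$ and $G_r=S'^{\,\beta(a(r))}_{r-}$.

\begin{lemma}\label{lem:formula}
With $I=(\alpha(s),\alpha(t)]$ and $I'=(\beta(s),\beta(t)]$,
\begin{equation}\label{eq:formula}
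\Pi_{s,t}(S\circ\alpha,S'\circ\beta)=\int_{I'}\big(F_r-S^{\alpha(s)}_{r-}\big)\dd S'_r+\int_I\big(S'^{\,\beta(t)}_{r-}-G_r\big)\dd S_r+\int_{I\cap I'}\ind_P\dd[S,S'] .
\end{equation}
The first integrand is bounded by the oscillation of $S$ on the closure of $I$, and the second by that of $S'$ on the closure of $I'$.
\end{lemma}

\begin{proof}
Apply integration by parts to the product of $\ind_{\{a=t'\}}\cdot S$ and $\ind_{\{b=t''\}}\cdot S'$, and sum over the grid points $s<t'<t''\le t$. The bounds follow from $\alpha(s)\le\alpha(b(r)-)\le\alpha(t)$ on $I'$ and $\beta(s)\le\beta(a(r))\le\beta(t)$ on $I$.
\end{proof}

\subsection{Estimates for the drivers}

Fix $T\in\bT$ and assume $\delta_n\le1$. For coordinates $i,j$ and $u,v\in(0,1)$, we apply the above with
\[
\alpha=\tau^{n,i}_u,\qquad\beta=\tau^{n,j}_v,\qquad U^u=Z^{n,i}\circ\alpha,\qquad V^v=Z^{n,j}\circ\beta .
\]
As functions of $u$ and $v$, the times $a(r)$ and $b(r)$ have distribution functions $k^{n,i}(\cdot,r)$ and $k^{n,j}(\cdot,r)$. Together with \eqref{eq:layers}, this gives
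\begin{equation}\label{eq:avg}
\bX^{n,ij}=\iint\Pi(U^u,V^v)\dd u\dd v,\qquad\kappa^{n,ij}=\iint\ind_P\dd u\dd v .
\end{equation}

We write $R=O_P(c)$ if $R/c$ is bounded in probability, uniformly in large $n$ and in all auxiliary parameters. By Lemma \ref{lem:loc}, outside an event of arbitrarily small probability, $Z^n$ agrees on $[0,T+1]$ with a semimartingale whose norm is bounded in $n$. Hence any first moment estimate in terms of this norm gives an $O_P$ estimate, also after integration over $(u,v)$. In particular, if $N$ is the integral against $Z^{n,i}$ of a predictable process bounded by $c$, and $\sigma_0\le\sigma_1\le\dots\le T+1$ are stopping times, then
\begin{equation}\label{eq:OP}
|N|^*_{T+1}+\Big(\sum_m|N_{\sigma_{m-1},\sigma_m}|^2\Big)^{1/2}=O_P(c).
\end{equation}
Also $Z^*:=|Z^n|^*_{T+1}$ and $\tr[Z^n]_{T+1}$ are $O_P(1)$.

Define
\begin{align*}
W_t(x)&=\big(V^p_{[0,t]}x\big)^p+\big(V^{p/2}_{[0,t]}\Pi(x)\big)^{p/2},\\
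w^T_\delta(x)&=\sum_i\sup_J\ \min\Big\{\sup_{s\le t\in J}x^i_{s,t},\ \sup_{s\le t\in J}(-x^i_{s,t})\Big\},\\
\lambda^T_\delta(x)&=\sup_J\sup_{s\le t\in J}\big(|\Pi_{s,t}(x)|-|x_{s,t}|^2\big)^+,\\
q^T_\delta(Z^n)&=\sum_i\sup_J\sup_{s\le t\in J}\big([Z^{n,i}]_{s,t}-|Z^{n,i}_{s,t}|^2\big)^+,
\end{align*}
where $J$ runs over the subintervals of $[0,T]$ of length at most $\delta$. We say that $R^n_\delta$ \emph{vanishes} if $\lim_{\delta\downarrow0}\limsup_n\Pro^n(R^n_\delta>\eta)=0$ for all $\eta>0$.

In one dimension, $w^T_\delta$ lies between one and two times the usual $M_1$ oscillation over intervals of length $\delta$. By \cite[Thms.~12.5.1 and 12.12.3]{Whitt}, $w^T_\delta(Z^n)$ therefore vanishes, and so does the oscillation of $Z^n$ on $[t-\delta,t+\delta]$ for each $t\in\bT$.

For $\vartheta,\delta\in(0,1)$, let $E^n_{\vartheta,\delta}$ be the event that $|\tau^{n,i}_u(t)-t|\le\delta$ for all $i$, all $t\le T$ and all $u\le1-\vartheta$. By monotonicity it suffices to check finitely many $t$, so Condition \ref{K2} gives $\Pro^n(E^n_{\vartheta,\delta})\to1$.

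\begin{proposition}\label{prop:est}
\begin{enumerate}[(i)]
\item $W_T(X^n)=O_P(1)$, and $\sum_m|\bX^n_{t_{m-1},t_m}|=O_P(1)$ uniformly over deterministic partitions of $[0,T]$.
\item $X^n_t-Z^n_t\to0$ in probability for $t\in\bT$, and $w^T_\delta(X^n)$ vanishes.
\item $\lambda^T_\delta(X^n)$ and $q^T_\delta(Z^n)$ vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $V^p$ and $V^{p/2}$ are seminorms, this follows from \eqref{eq:layers}, \eqref{eq:avg}, \eqref{eq:FZK} and Lemma \ref{lem:uncross}.

(ii) On $E^n_{\vartheta,\delta}$, the difference $|X^{n,i}_t-Z^{n,i}_t|$ is at most $2\vartheta Z^*$ plus the oscillation of $Z^n$ on $[t-\delta,t+\delta]$. This proves the first claim.

Now fix $\eps\in(0,1)$ and work on the event $E^n_{\vartheta,\delta}\cap\{w^{T+1}_{3\delta}(Z^n)<\eps\}$. Its probability tends to one as $n\to\infty$ and then $\delta\downarrow0$. Let $J\subset[0,T]$ have length at most $\delta$, and let $J'$ be its closed $\delta$-neighbourhood. On $J'$, either all decreases or all increases of $Z^{n,i}$ are smaller than $\eps$. By symmetry, assume the former. For $s\le t$ in $J$ we get $\int_0^1(U^u_{s,t})^-\dd u\le\eps+2\vartheta Z^*$. This shows that $w^T_\delta(X^n)$ vanishes, and also that
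\begin{equation}\label{eq:coherent}
\int_0^1|U^u_{s,t}|\dd u\le|X^{n,i}_{s,t}|+2\eps+4\vartheta Z^* .
\end{equation}

(iii) Stay on the same event. Let $B^i$ be the adapted step process that starts at $0$ and is reset to the current value of $Z^{n,i}$ whenever $|Z^{n,i}-B^i_-|\ge\eps$. Put $S^i=Z^{n,i}-B^i$, so that $|S^i|\le\eps$. We claim that
\begin{equation}\label{eq:TVB}
\TV_{(r,r']}(B^i)\le|Z^{n,i}_{r,r'}|+6\eps\qquad\text{for }r\le r'\text{ in }J' .
\end{equation}
Indeed, suppose again that all decreases on $J'$ are smaller than $\eps$. Every jump of $B^i$ in $(r,r']$ after the first is an increment of $Z^{n,i}$ within $J'$ of modulus at least $\eps$, and so is positive. The first jump is at least $-2\eps$. Hence the variation is at most $B^i_{r,r'}+4\eps$, which gives \eqref{eq:TVB}.

If $H$ is predictable and $|H|\le\eps$, then by \eqref{eq:TVB} every increment of $H\cdot S^i$ within $J'$ is bounded by
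\begin{equation}\label{eq:smallint}
2|H\cdot Z^{n,i}|^*_{T+1}+\eps(2Z^*+6\eps)=O_P(\eps),
\end{equation}
and this bound does not depend on $J$. Taking $H=S^i_-$ in $[S^i]=(S^i)^2-2S^i_-\cdot S^i$ shows that the increments of $[S^i]$ within $J'$ are $O_P(\eps)$. Since $[Z^{n,i}]_{s,t}^{1/2}\le[S^i]_{s,t}^{1/2}+\TV_{(s,t]}(B^i)$, it follows from \eqref{eq:TVB} that $q^T_\delta(Z^n)$ vanishes.

Let $u,v\le1-\vartheta$ and $s\le t$ in $J$, so that all relevant values of $\alpha$ and $\beta$ lie in $J'$. Expand $\Pi_{s,t}(U^u,V^v)$ into four terms according to $Z^n=B+S$. By \eqref{eq:TVB},
\[
|\Pi_{s,t}(B^i\circ\alpha,B^j\circ\beta)|\le(|U^u_{s,t}|+6\eps)(|V^v_{s,t}|+6\eps).
\]
Each of the two mixed terms is at most $2\eps(2Z^*+6\eps)$, directly or after summation by parts.

For $\Pi_{s,t}(S^i\circ\alpha,S^j\circ\beta)$, use \eqref{eq:formula} and split the integrals of the stopped processes at $\alpha(s)$ and $\beta(t)$. We obtain:
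\begin{itemize}
\item one increment within $J'$ of each of $F\cdot S^j$, $S^i_-\cdot S^j$, $S^j_-\cdot S^i$ and $G\cdot S^i$;
\item two products of modulus at most $2\eps^2$;
\item a bracket term, bounded by the increments of $[S^i]+[S^j]$ within $J'$.
\end{itemize}
The four integrands are bounded by $\eps$ and do not depend on $s$ or $t$. So \eqref{eq:smallint} applies, and
\[
|\Pi_{s,t}(U^u,V^v)|\le|U^u_{s,t}||V^v_{s,t}|+\Xi^{u,v},\qquad\iint\Xi^{u,v}\dd u\dd v=O_P(\eps),
\]
with $\Xi^{u,v}$ independent of $J,s,t$. The pairs with $u\vee v>1-\vartheta$ contribute $O_P(\vartheta)$ to \eqref{eq:avg}, by Lemma \ref{lem:uncross}. Using \eqref{eq:coherent}, we conclude that $\lambda^T_\delta(X^n)=O_P(\eps+\vartheta)$ on our event. As $\eps$ and $\vartheta$ are arbitrary, $\lambda^T_\delta(X^n)$ vanishes.
\end{proof}

Next we identify the area produced by small increments. Let $\pi=(0=t_0<\dots<t_M=T)$ be a partition in $\bT$, and abbreviate $z_m=z_{t_{m-1},t_m}$. Call the $m$-th cell \emph{small} if $|Z^n_m|\le\eps$, and \emph{big} otherwise. We only use values of $\eps$ such that, almost surely, no $|\Delta Z_s|$ and no $|Z_{s,t}|$ with $s,t\in\bT$ equals $\eps$. This excludes countably many values. Put
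\[
D^n_{\eps,\pi}=\max_{m'\le M}\Big|\sum_{m\le m',\ m\text{ small}}(\bX^n_m-\Gamma^n_m)\Big|+\Big|\sum_{m\text{ small}}(Z^n_m\otimes Z^n_m-[Z^n]_m)\Big| .
\]

\begin{proposition}\label{prop:small}
For all $\eta>0$, $\ \lim_{\eps\downarrow0}\limsup_{|\pi|\to0}\limsup_n\Pro^n(D^n_{\eps,\pi}>\eta)=0$.
\end{proposition}

\begin{proof}
Fix $\vartheta$. Given $\eps$, take $|\pi|$ small, then $\delta$ small, then $n$ large. With probability close to one, $E^n_{\vartheta,\delta}$ holds, $w^T_{|\pi|}(Z^n)\le\eps/4$, and $Z^n$ oscillates by at most $\eps/4$ on each $[t_m-\delta,t_m+\delta]$. On this event, each coordinate of $Z^n$ oscillates by at most $2\eps$ on $[t_{m-1}-\delta,t_m+\delta]$ whenever cell $m$ is small.

Let $u,v\le1-\vartheta$, and apply \eqref{eq:formula} to $Z^{n,i},Z^{n,j}$ on each cell. The first integrands live on the disjoint intervals $(\beta(t_{m-1}),\beta(t_m)]$, and so form a single predictable process $H$. Let $N$ be the integral of $H\ind_{\{|H|\le2\eps\}}$ against $Z^{n,j}$, and let $N_m$ be its increment over the $m$-th of these intervals. By Lemma \ref{lem:formula} and the locality of stochastic integrals, the first term of \eqref{eq:formula} equals $N_m$ on small cells. If $\nu^n$ is the number of big cells, then
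\[
\Big|\sum_{m\le m',\ m\text{ small}}N_m\Big|\le2|N|^*_{T+1}+\sqrt{\nu^n}\Big(\sum_mN_m^2\Big)^{1/2}.
\]
By \eqref{eq:OP}, the integral of the right-hand side over $(u,v)$ is $(1+\sqrt{\nu^n})\,O_P(\eps)$. The second term of \eqref{eq:formula} is handled in the same way.

In the third term we replace $I\cap I'$ by $(t_{m-1},t_m]$. The total error is at most $2\sum_m\tr[Z^n]_{(t_m-\delta)^+,\,t_m+\delta}$. For fixed $\pi$ this vanishes, by Proposition \ref{prop:est}(iii) and because $t_m\in\bT$. After the replacement, integration over all $(u,v)$ gives $\Gamma^{n,ij}_m$, by \eqref{eq:avg}. The pairs with $u\vee v>1-\vartheta$ contribute $O_P(\vartheta)$, by the second estimate of Lemma \ref{lem:uncross}.

As $n\to\infty$, $\nu^n$ converges in law to the number of big cells of $Z$. As $|\pi|\to0$, this tends to the number $\nu_\eps$ of jumps of $Z$ in $[0,T]$ larger than $\eps$. Since $\sum_{s\le T}|\Delta Z_s|^2<\infty$, we have $\eps^2\nu_\eps\to0$ almost surely. Letting $\vartheta\downarrow0$ last, we obtain the claim for the first part of $D^n_{\eps,\pi}$.

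By integration by parts, each entry of $Z^n_m\otimes Z^n_m-[Z^n]_m$ is a sum of two integrals over cell $m$ whose integrands are bounded by the oscillation of $Z^n$ on that cell. So the argument for $N$ covers the second part.
\end{proof}

\subsection{The solutions near a fixed time}

This section is deterministic, and $f\in C^2_b$ is bounded with two bounded derivatives. Constants $c_0$ and $L$ depend only on $f$. For a step path $x$, let $y$ solve $\dd y=f(y_-)\dd x$, and put
\[
o(s,t)=\sup_{s\le s'\le t'\le t}|x_{s',t'}|\vee|\Pi_{s',t'}(x)|^{1/2}.
\]
Directly from the definitions,
\begin{equation}\label{eq:o}
o(s,t)\le|x_{s,t}|+2w^T_\delta(x)+\lambda^T_\delta(x)^{1/2}\qquad\text{if }s\le t\le T\wedge(s+\delta).
\end{equation}
The following is a variant of Davie's estimate \cite{Dav}, proved in the Appendix.

\begin{lemma}\label{lem:davie}
Write $W=W(x)$. If $o(s,t)^{1/3}W_{s,t}\le c_0$, then
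\[
|y_{s,t}-f(y_s)x_{s,t}-g(y_s)\Pi_{s,t}(x)|\le L\,o(s,t)^{1/3}W_{s,t} .
\]
Moreover, $|y-y_0|^*_T\le L(1+W_T)^2$.
\end{lemma}

\begin{lemma}\label{lem:window}
Let $x^n$ be step paths, and let $y^n$ be the corresponding solutions started at $y_0$. Let $z$ be c\`adl\`ag and continuous at each point of $\bT$. Suppose that $\Gr(x^n)\to K$ and that, for all $t,T\in\bT$,
\[
x^n_t\to z_t,\quad y^n_t\to y_t,\quad\sup_nW_T(x^n)<\infty,\quad\lim_{\delta\downarrow0}\limsup_n\big(w^T_\delta(x^n)+\lambda^T_\delta(x^n)\big)=0 .
\]
Then each $K_t$ is a chain from $z_{t-}$ to $z_t$, and $y$ extends to a c\`adl\`ag path with $y_t=\Phi_{K_t}(y_{t-},z_t)$. Moreover,
\[
\Gr(x^n,y^n)\to\{(t,c,\Phi_{K_t}(y_{t-},c)):t\ge0,\ c\in K_t\}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:o} and Lemma \ref{lem:davie}, $y_{s,s'}$ is small whenever $s,s'\in\bT$ lie in a bounded set and both $s'-s$ and $z_{s,s'}$ are small. So $y$ has one-sided limits along $\bT$ and is continuous at points of $\bT$. Hence it extends to a c\`adl\`ag path.

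Fix $t<T$. Given finitely many sequences of times tending to $t$, we can enclose them between times $s_n,s_n'\to t$ with
\[
(x^n,y^n)_{s_n}\to(z_{t-},y_{t-}),\qquad(x^n,y^n)_{s'_n}\to(z_t,y_t).
\]
It suffices to let $s_n,s_n'\in\bT$ approach $t$ slowly enough from the two sides, with $s_n=0$ if $t=0$. Suppose that $t_n\le t_n'$ tend to $t$, and that $x^n_{t_n}\to c$ and $x^n_{t'_n}\to c'$. By the assumption on $w$, the four points $z_{t-},c,c',z_t$ are monotone in each coordinate. So $K_t$ is a chain from $z_{t-}$ to $z_t$, and
\begin{equation}\label{eq:order}
t_n\le t_n'\text{ for all }n\quad\Longrightarrow\quad c\preceq c' .
\end{equation}

It remains to show that $t_n\to t$ and $x^n_{t_n}\to c$ imply $y^n_{t_n}\to\Phi_{K_t}(y_{t-},c)$. Applied along subsequences, this gives the convergence of the graphs, and the choice $t_n=s_n'$ gives the formula for $y_t$.

Let $\overline W=\sup_nW_T(x^n)$, and take $\eta\in(0,1)$ with $(2\eta)^{1/3}\overline W\le c_0$. Divide $[s_n,t_n]$ as follows. Proceed until just before $x^n$ has moved by more than $\eta$, take the next single step as a separate piece, and repeat. There are at most $2(1+\overline W\eta^{-p})$ pieces. Along a subsequence their number is constant, and the values of $(x^n,y^n)$ at the division points converge to points $(c_l,\bar y_l)$. By \eqref{eq:order}, the $c_l$ increase in $K_t$ from $z_{t-}$ to $c$.

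For a single step, we have $\bar y_{l+1}=\bar y_l+f(\bar y_l)(c_{l+1}-c_l)$ exactly. By \eqref{eq:order}, no point of $K_t$ lies strictly between $c_l$ and $c_{l+1}$. For any other piece, $|c_{l+1}-c_l|\le\eta$. There \eqref{eq:o}, the assumption on $\lambda$ and Lemma \ref{lem:davie} show that the same recursion holds up to an error, and that these errors sum to at most a constant times $\eta|\Delta z_t|+\eta^{1/3}\overline W$.

Thus $\{c_l\}$ is an $\eta$-dense subchain of the part of $K_t$ up to $c$, and $(\bar y_l)$ follows the Euler recursion along it up to a total error $O(\eta^{1/3})$. By the discrete Gronwall lemma and Lemma \ref{lem:chain}(i), every cluster point of $y^n_{t_n}$ is within $O(\eta^{1/3})$ of $\Phi_{K_t}(y_{t-},c)$. Let $\eta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

Part (i) follows from Proposition \ref{prop:est}(ii), the compactness of the Fell topology and the bound $|\Gamma^{n,ij}_t|\le\tr[Z^n]_t$. Now fix a subsequence satisfying \eqref{eq:sub}. Until Step 5, we assume $f\in C^2_b$.

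\medskip\noindent\emph{Step 1: Extraction.}
By Proposition \ref{prop:est} and Lemma \ref{lem:davie}, the countably many variables
\[
Y^n_t,\quad[Z^n]_t,\quad\bX^n_{s,t},\quad W_t(X^n),\quad w^t_\delta(X^n),\quad\lambda^t_\delta(X^n),\quad q^t_\delta(Z^n)\qquad(s,t\in\bT,\ \delta\in\mathbb Q_+)
\]
are tight. Pass to a further subsequence along which they converge jointly with \eqref{eq:sub}, and call the first four limits $Y_t,Q_t,\bX_{s,t},W_t$. By the almost sure representation theorem \cite[Thm.~1.10.4]{VW}, we may assume that all our variables live on one space and that the convergence is almost sure.

The limits of the three moduli are monotone in $\delta$ and tend to zero in probability, hence almost surely. So Lemma \ref{lem:window} applies to almost every path. Therefore each $\cK_t$ is a chain, $Y$ is c\`adl\`ag, $\Gr(X^n,Y^n)\to\widehat\cK$, and
\begin{equation}\label{eq:jumpY}
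\Delta Y_s=f(Y_{s-})\Delta Z_s+\Psi_{\cK_s}(Y_{s-}).
\end{equation}

The bound on $q$ shows that $Q^{ii}$ extends to a non-decreasing c\`adl\`ag path with $\Delta Q^{ii}\le|\Delta Z^i|^2$. By the Kunita--Watanabe inequality, $|Q^{ij}_{s,t}|^2$ and $|\Gamma^{ij}_{s,t}|^2$ are at most $Q^{ii}_{s,t}Q^{jj}_{s,t}$. So $Q$ and $\Gamma$ extend to c\`adl\`ag paths of finite variation that jump only when $Z$ does. The inequality passes from intervals to Borel sets, and thus to the continuous parts.

From now on, small and big cells are defined by $Z$. Propositions \ref{prop:est}(i) and \ref{prop:small} pass to the limit by the portmanteau theorem. As $|\pi|\to0$ and then $\eps\downarrow0$, the sums of $Z_m\otimes Z_m$ and of $Q_m$ over small cells tend to $[Z]^c_T$ and $Q^c_T$. Hence
\begin{equation}\label{eq:Qc}
Q^c=[Z]^c ,
\end{equation}
and \eqref{eq:KW} follows.

\medskip\noindent\emph{Step 2: The semimartingale property.}
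We follow the argument of \cite{JMP}. Let $\mathbb G$ be the usual augmentation of the filtration generated by $(Z,\cK,\Gamma,Y)$. Take $0<t_0<\dots<t_M$ in $\bT$. Let $h_m\in[-1,1]$ be a continuous function of finitely many values of $(Z,\Gamma,Y)$ at times in $\bT\cap[0,r]$ and of the restriction of $\cK$ to times in $[0,r)$, for some $r<t_{m-1}$. This restriction is continuous in the Fell topology.

On $[0,r]$, the processes $X^n$ and $Y^n$ are $\cF^n_{r+\delta_n}$-measurable. So the corresponding variable $h^n_m$ is $\cF^n_{t_{m-1}}$-measurable for large $n$. By \eqref{eq:OP}, the limits $\sum_mh_mZ^i_{t_{m-1},t_m}$ are bounded in probability, uniformly over all such choices with $t_M\le T$.

The integral of any simple $\mathbb G$-predictable process bounded by one is a limit in probability of such sums: move its time points slightly to the right and approximate its coefficients. By the Bichteler--Dellacherie theorem, $Z$ is a $\mathbb G$-semimartingale. It is then also one in the smaller filtration of part (ii).

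\medskip\noindent\emph{Step 3: The equation.}
For a partition $\pi$ of $[0,T]$ in $\bT$, write $f^m=f(Y_{t_{m-1}})$ and $g^m=g(Y_{t_{m-1}})$. Then
\begin{align*}
Y_T-y_0={}&\sum_mf^mZ_m+\sum_{m\text{ big}}(Y_m-f^mZ_m)+\sum_{m\text{ small}}g^m\Gamma_m\\
&+\sum_{m\text{ small}}g^m(\bX_m-\Gamma_m)+\sum_{m\text{ small}}(Y_m-f^mZ_m-g^m\bX_m).
\end{align*}
Let $|\pi|\to0$ and then $\eps\downarrow0$. We treat the five sums in order.

The first tends to $\int_0^Tf(Y_-)\dd Z$ in probability, by Step 2. The second tends to $\sum_{s\le T}\Psi_{\cK_s}(Y_{s-})$ by \eqref{eq:jumpY}, and this series converges absolutely by Lemma \ref{lem:chain}(iii). The third tends to $\int_0^Tg(Y)\dd\Gamma^c$, because $\Gamma$ jumps only when $Z$ does.

For the fourth, approximate $g(Y)$ on $[0,T]$ uniformly within $\eta$ by a step function with a finite random number $\ell$ of steps. The sum is then at most a constant times
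\[
\eta\Big(\sum_m|\bX_m|+\TV_{[0,T]}(\Gamma)\Big)+\ell\max_{m'}\Big|\sum_{m\le m',\ m\text{ small}}(\bX_m-\Gamma_m)\Big| .
\]
By Propositions \ref{prop:est}(i) and \ref{prop:small}, and since $\eta$ is arbitrary, the fourth sum tends to zero in probability.

For the fifth, once $|\pi|$ is small, \eqref{eq:o} gives $\limsup_no(t_{m-1},t_m)<2\eps$ on all small cells, where $o$ is computed for $X^n$. If $(2\eps)^{1/3}W_T<c_0$, Lemma \ref{lem:davie} then bounds the sum by $L(2\eps)^{1/3}W_T$, which tends to zero.

So \eqref{eq:limit} holds on $\bT$, and everywhere by right-continuity.

\medskip\noindent\emph{Step 4: Uniqueness.}
As in \cite{KPP} for the Marcus equation, we use the M\'etivier--Pellaumail inequality \cite[\S23]{Met}. It provides an adapted increasing process $A$ such that
\[
\E\sup_{t<\sigma}|(H\cdot Z)_t|^2\le\E\Big[A_{\sigma-}\int_{[0,\sigma)}|H|^2\dd A\Big]
\]
for all stopping times $\sigma$ and locally bounded predictable $H$. Add to $A$ the processes $t$, $\TV_{[0,t]}(\Gamma^c)$ and $\sum_{s\le t}|\Delta Z_s|^2\exp(L|\Delta Z_s|)$, and multiply by a large constant. Let $\mathcal T(Y)$ denote the right-hand side of \eqref{eq:limit}. By Lemma \ref{lem:chain}(iii) and the Cauchy--Schwarz inequality,
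\[
\E\sup_{t<\sigma}|\mathcal T(Y')_t-\mathcal T(Y'')_t|^2\le\E\Big[A_{\sigma-}\int_{[0,\sigma)}|Y'_{s-}-Y''_{s-}|^2\dd A_s\Big].
\]
Put $\sigma_r=\inf\{t:A_t>r\}$ and $\varrho_r(Y',Y'')=\E\sup_{t<\sigma_r}|Y'_t-Y''_t|^2$. A change of variables gives
\begin{equation}\label{eq:picard}
\varrho_r(\mathcal TY',\mathcal TY'')\le r\int_0^r\varrho_v(Y',Y'')\dd v .
\end{equation}
Since the coefficients are bounded, $\varrho_r(Y,y_0)<\infty$ for every solution $Y$. Iterating \eqref{eq:picard}, we find that the Picard iterates $\mathcal T^l(y_0)$ converge to $Y$, locally uniformly in probability. So the solution is unique.

The iterates are adapted to the filtration of $(Z,\cK,\Gamma)$, the jump terms being measurable by Lemma \ref{lem:chain}(ii). As stochastic integrals are limits of Riemann sums, the law of $(Z,\cK,\Gamma,Y)$ is determined by that of $(Z,\cK,\Gamma)$. The limit therefore does not depend on the extraction in Step 1. This proves (iii) for $f\in C^2_b$.

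\medskip\noindent\emph{Step 5: Unbounded coefficients.}
Let $f$ be Lipschitz and of class $C^2$. For $R\ge1$ put $f_R=\chi(\cdot/R)f$, where $\chi$ is smooth, compactly supported and equal to one on the unit ball. The $f_R$ are Lipschitz and of linear growth, uniformly in $R$. Hence, for chains of length $\ell$ and with $L$ independent of $R$,
\[
|g_R(y)|\le L(1+|y|),\quad|\Phi^R_C(y,c)|\le(1+|y|)\exp(L\ell),\quad|\Psi^R_C(y)|\le L(1+|y|)\ell^2\exp(L\ell).
\]
Let $Y^R$ solve \eqref{eq:limit} for $f_R$. The argument of Step 4 and Gronwall's lemma show that $\sup_{t\le T}(1+|Y^R_{t-}|)\exp(L|\Delta Z_t|)$ is bounded in probability, uniformly in $R$.

Strictly before this quantity reaches $R$, the process $Y^R$ solves the equation for $f$. The estimate of Step 4 holds strictly before any stopping time, so the $Y^R$ are consistent and define the unique global solution $Y$.

Finally, $Y^n$ agrees on $[0,T]$ with the solution $Y^{n,R}$ for $f_R$ unless $|Y^{n,R}|^*_T\ge R$. By \eqref{eq:graph} for $f_R$, the probability of this event tends to zero as $n\to\infty$ and then $R\to\infty$. This gives \eqref{eq:graph} for $f$.

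\medskip\noindent\emph{Step 6: Part (iv).}
We return to the original, unsampled processes and realise \eqref{eq:sub} and \eqref{eq:graph} almost surely. If $t_n\to t$ and $X^n_{t_n}\to c$, then $Y^n_{t_n}\to\Phi_{\cK_t}(Y_{t-},c)$. In particular, $Y^n_t\to Y_t$ whenever $\Delta Z_t=0$.

Since $X^n\to Z$ coordinatewise in $M_1$, the order property \eqref{eq:order} holds. If all the maps in (iv) are monotone, a compactness argument in $t$ therefore gives $\lim_{\delta\downarrow0}\limsup_nw^T_\delta(Y^{n,j})=0$, and $Y^{n,j}\to Y^j$ in $M_1$. If one of them, at a time $t<T$, is not monotone, then $\liminf_nw^T_\delta(Y^{n,j})$ has a positive lower bound that does not depend on $\delta$. If this happens with positive probability, Fatou's lemma rules out $M_1$ tightness. \qed

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Corollary \ref{cor:int}]
Apply Theorem \ref{thm:main} on $\R^d\times\R^{d\times d}$ with $f(x,\cdot)z=(z,x\otimes z)$ and $y_0=0$. The second component of $Y^n$ is $\int(X^n_--X^n_0)\otimes\dd X^n$, and $X^n_0\to0$ in probability. Also $g(y)A=(0,A)$ and $\Psi_C(y)=(0,\theta(C))$. Since chains are monotone, $\theta^{ij}(\cK_s)$ lies between $0$ and $\Delta Z^i_s\Delta Z^j_s$. Along $\cK_s$, the $(i,j)$ entry of the solution has increments $x^i_-\dd x^j$. These have constant sign if $Z^i_{s-}Z^i_s\ge0$ or $\Delta Z^j_s=0$, so part (iv) applies.
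\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:IM}]
Take any subsequence satisfying \eqref{eq:sub}. As in Step 1, we may assume that the convergence is almost sure, that $Z^n\to Z$ in $(\D_{\R^d},M_1)$, and that $k^n(t,s)\to1$ for all rational $s<t$. If $t_n\to t$, then $\tau^n_u(t_n)\to t$ for each $u$. So the distance from $Z^n_{\tau^n_u(t_n)}$ to the segment $[Z_{t-},Z_t]$ tends to zero. By \eqref{eq:layers} and convexity, $\cK_t\subset[Z_{t-},Z_t]$.

All entries of $\kappa^n_s$ equal the same number in $[0,\frac12]$. Together with \eqref{eq:Qc}, this shows that $\Gamma^c$ and $\frac12[Z]^c-\Gamma^c$ have positive semidefinite increments. By integration by parts and Corollary \ref{cor:int},
\[
[X^n]\Rightarrow[Z]^c-2\Gamma^c+\sum_{s\le\bullet}\ \sum_{\text{gaps }(c,c')\text{ of }\cK_s}(c'-c)\otimes(c'-c).
\]
Take traces. The limit is zero exactly when $\Gamma^c=\frac12[Z]^c$ and no $\cK_s$ has a gap, that is, every $\cK_s$ is the full segment. It equals $[Z]$ exactly when $\Gamma^c=0$ and every $\cK_s$ consists of its endpoints. This proves the two ``if'' statements, as the limit is then the same for all subsequences.

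Conversely, apply the assumed convergence to the coefficient $f$ from the previous proof. Then $\int X^n_-\otimes\dd X^n$ converges to the Marcus or the It\^o iterated integral of $Z$. Integration by parts gives the limit $0$ or $[Z]$ for $[X^n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By Lemma \ref{lem:chain}(ii), $\kappa^n_s\to\theta(K)$ locally uniformly in $s>0$. Since $\tr[Z^n]_\delta$ vanishes, $\Gamma^n_t-\theta(K)\odot[Z^n]_t\to0$ in probability. So \eqref{eq:Qc} identifies $\Gamma^c$.

Realise a subsequence satisfying \eqref{eq:sub} almost surely, with $Z^n\to Z$ in $J_1$. For a jump time $t$ of $Z$ there are $s_n\to t$ such that
\[
Z^n_{r_n}=Z_{t-}+\ind_{\{r_n\ge s_n\}}\Delta Z_t+o(1)\qquad\text{whenever }r_n\to t;
\]
see \cite[Prop.~VI.2.1]{JS}. By \eqref{eq:layers} and dominated convergence, $t_n\to t$ implies
\[
X^n_{t_n}=Z_{t-}+k^n(t_n,s_n)\odot\Delta Z_t+o(1).
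\]
Hence $\cK_t\subset Z_{t-}+K\odot\Delta Z_t$. Conversely, each point of $K$ other than its endpoints is a limit of values $k^n(t_n,s_n)$, and Condition \ref{K2} forces $t_n\to t$. The endpoints $Z_{t-},Z_t$ always belong to $\cK_t$. So the limit is the same for all subsequences.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:filter}]
Write each entry of $h$ as a difference $h^{ij,+}-h^{ij,-}$ of bounded non-decreasing c\`adl\`ag functions that are zero at negative times, and discard any part that is identically zero. Consider the coordinates $h^{ij,\pm}(\infty)Z^{n,j}$ with the kernels $h^{ij,\pm}((t-s)/\eps_n)/h^{ij,\pm}(\infty)$. They satisfy the assumptions of Theorem \ref{thm:explicit}, with a profile that depends on neither $n$ nor $s$.

The process $X^n$ is a fixed linear image of the resulting driver, and we absorb this linear map into $f$. The Euler schemes of the two equations coincide, so the theorem applies. Collecting terms gives the stated equation.
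\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{lem:loc}
For all $T,\eta>0$ there is $\Lambda<\infty$ such that, for all large $n$ and each $i$, some semimartingale $\bar Z$ with $\|\bar Z\|\le\Lambda$ agrees with $Z^{n,i}$ on $[0,T]$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Take $Z^{n,i}=M+A$ from \eqref{eq:GD}, with $M_0=A_0=0$. The variables $|M|^*_T$ are tight, because $|Z^n|^*_T$ and $\TV_{[0,T]}(A)$ are. Each stopping below is at a level so large that it changes the process on $[0,T]$ only with small probability.

Stop $M$ at $T\wedge\sigma^n_c$. By \eqref{eq:GD}, $\E|M|^*_\infty$ is then bounded in $n$, so $[M]_\infty$ is tight by the Davis inequality. Stop again when $[M]$ reaches $c'$. Now $J=\sum\Delta M\ind_{\{|\Delta M|>1\}}$ satisfies $\E\TV(J)\le c'+2\E|M|^*_\infty$, and so does its compensator $J^p$.

The local martingale $M'=M-J+J^p$ has jumps bounded by $2$ and a tight bracket. The process $A'=A+J-J^p$ has tight variation on $[0,T]$. Stop $M'$ when its bracket reaches $c''$, and stop $A'$ strictly before its variation exceeds $c''$. The sum $\bar Z$ of these two processes satisfies $\|\bar Z\|^2\le c''+4+(c'')^2$.
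\end{proof}

\begin{lemma}\label{lem:chain}
Let $f\in C^2_b$, and let $C$ be a chain from $a$ to $b$ of length $\ell=|b-a|$.
\begin{enumerate}[(i)]
\item If $C'\subset C$ is finite, $\eta$-dense and contains $a$ and $b$, then
\[
|\Phi_C(y,b)-\Phi_{C'}(y,b)|\le L\eta\ell\exp(L\ell),\qquad|\theta(C)-\theta(C')|\le2\eta\ell .
\]
\item $\Phi_C(y,b)$ and $\theta(C)$ are continuous in $(C,a,b,y)$, with the Hausdorff metric for $C$.
\item The supremum and the Lipschitz constant of $\Psi_C$ are at most $L\ell^2\exp(L\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c\preceq c'$ be consecutive points of $C'$ at distance $\ell'$. Either $\ell'\le2\eta$, or $C$ has a gap of length at least $\ell'-2\eta$ between them. On this piece, the variation $v=|x-c|$ of the parametrisation therefore satisfies
\[
\int v_-\dd v=\tfrac12\Big(\ell'^2-\sum(\Delta v)^2\Big)\le2\eta\ell' .
\]
This bounds the contribution of the piece to $\theta(C)-\theta(C')$ and, up to a constant, the error of one Euler step across it. Sum over the pieces and use the discrete Gronwall lemma.

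(ii) If $C_n\to C$, choose $C'$ as in (i) and subchains $C'_n\subset C_n$ converging to it point by point. They are eventually $2\eta$-dense, and the claim is clear for finite chains with a fixed number of points. Now use (i).

(iii) By (i), it suffices to treat finite chains. We have $\Psi_C(y)=\int(f(y_{r-})-f(y))\dd x_r$ and $|y_r-y|\le L\ell$. The Jacobian $J_r$ of $y\mapsto y_r$ satisfies $|J_r-I|\le L\ell\exp(L\ell)$. Both bounds follow, the second by differentiating in $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:davie}]
Put $p'=8/3$ and
\[
\omega(s,t)=\big(V^{p'}_{[s,t]}x\big)^{p'}+\big(V^{p'/2}_{[s,t]}\Pi\big)^{p'/2},\qquad\Pi=\Pi(x).
\]
This function is superadditive. So is its analogue for the exponent $p$, and hence $\omega(s,t)\le o(s,t)^{1/3}W_{s,t}$. Let $R_{s,t}=y_{s,t}-f(y_s)x_{s,t}-g(y_s)\Pi_{s,t}$. It suffices to show that
\[
|R_{s,t}|\le L_0\,\omega(s,t)^{3/p'}\qquad\text{whenever }\omega(s,t)\le c_0\le1 .
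\]
We argue by induction on the number of steps between the grid points $s$ and $t$. For at most one step, $R_{s,t}=0$.

For $s\le r\le t$, the identity $\Pi_{s,t}=\Pi_{s,r}+\Pi_{r,t}+x_{s,r}\otimes x_{r,t}$ gives
\[
R_{s,t}-R_{s,r}-R_{r,t}=\big(f(y_r)-f(y_s)\big)x_{r,t}-g(y_s)(x_{s,r}\otimes x_{r,t})+\big(g(y_r)-g(y_s)\big)\Pi_{r,t}.
\]
If $|R_{s,r}|\le\omega(s,t)^{2/p'}$, Taylor's formula bounds the right-hand side by $L_1\omega(s,t)^{3/p'}$, where $L_1$ depends only on $f$.

Let $r<t$ be the last grid point with $\omega(s,r)\le\omega(s,t)/2$, and let $r'$ be the next one. Then $\omega(r',t)\le\omega(s,t)/2$ and $R_{r,r'}=0$. Provided that $L_0c_0^{1/p'}\le1$, the induction hypothesis allows us to use the last bound for the triples $(s,r,t)$ and $(r,r',t)$. Thus
\[
|R_{s,t}|\le\big(2^{1-3/p'}L_0+2L_1\big)\,\omega(s,t)^{3/p'}.
\]
Since $3/p'>1$, we can choose $L_0$, and then $c_0$, so that the induction closes.

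For the last claim, let $c_1=c_0^{7/8}$. As $o(s,t)\le W_{s,t}^{1/p}$, the estimate applies whenever $W_{s,t}\le c_1$. Divide $[0,T]$ into at most $2(1+W_T/c_1)$ intervals, each of which is a single step or satisfies $W_{s,t}\le c_1$. On each of them, $y$ moves by at most a constant times $1+W_T$.
\end{proof}

\end{document}
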